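\documentclass[final]{siamltex}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{conj}[theorem]{Conjecture}
\newenvironment{example}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Example.}]}{\end{trivlist}}
\newcommand\beq{\begin{equation}}
\newcommand\eeq{\end{equation}}
\renewcommand\S{{\mathcal S}}
\newcommand\W{{\mathcal W}}
\newcommand\Pat{\operatorname{Pat}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\wmin{\omega^{\min}}
\newcommand\wmax{\omega^{\max}}
\newcommand\rev{^{\mathrm{rev}}}
\newcommand\tO{\widetilde O}

\title{The number of permutations realized by a signed shift determines its signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed shift is the left shift on infinite words over $N$ letters, where each letter either preserves or reverses the order of the words that follow it. Elizalde counted the permutations realized when every letter preserves the order, and Elizalde and Moore did so when every letter reverses it. For an arbitrary choice of signs, we determine the number of realized permutations of length $n$ up to a relative error $n^{-7/2+o(1)}$. When both signs occur, the answer contains an explicit term of order $N^n\log n/n^2$ whose coefficient is a nonconstant periodic function of $\log n$. From this term we deduce that two signed shifts have the same counting sequence only if they are equal or mirror images, and that a closed formula like Elizalde's exists only in the two known cases.
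\end{abstract}

\begin{keywords}
signed shift, allowed pattern, Wilf equivalence, periodic fluctuation
\end{keywords}

\begin{AMS}
Primary 05A05; Secondary 05A16, 37B10, 37E05
\end{AMS}

\section{Introduction and definitions}

When a map of an interval is iterated, the relative order of the first $n$ points of an orbit is a permutation. Bandt, Keller and Pompe~\cite{BKP} proved that, for a piecewise monotone map, the exponential growth rate of the number of such permutations is the topological entropy. One would like to know what else these numbers reveal about the map, and when they can be written in closed form.

The patterns of the shift on $N$ symbols were studied by Amig\'o, Elizalde and Kennel~\cite{AEK}, and Elizalde~\cite{Eli} gave a closed formula for their number (for $N=2$, see also~\cite{Mak}). The shift is one of the $2^N$ signed shifts on $N$ symbols, a family that includes the symbolic models of the logistic map and of the Chebyshev polynomials. After work of Amig\'o~\cite{Ami}, the patterns of signed shifts were characterized by Archer~\cite{Arc} and by Elizalde and Moore~\cite{EM}. The latter paper has a closed formula for the negative shift. When both signs occur, the enumerative results of \cite{Arc,EM} are upper and lower bounds.

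Here we show that the two closed formulas are the only ones of their kind, and that the numbers of patterns distinguish all signed shifts up to the obvious symmetry. Neither fact can be seen in the leading terms of the count, which depend only on $N$, the number of sign changes, and the first and last signs. Both come from a much smaller oscillating term, which we compute for every signed shift.

The rest of this section contains the definitions. In Section~\ref{sec:count} we prove our formula for the number of patterns (Theorem~\ref{th:main}). In Section~\ref{sec:wilf} we use it to recover the signs from these numbers (Theorem~\ref{th:wilf}). In Section~\ref{sec:closed} we determine the signed shifts that admit a closed formula (Theorem~\ref{th:closed}). Section~\ref{sec:conj} lists what remains open.

\subsection{Allowed patterns in maps}
Let $X$ be a totally ordered set, $f:X\to X$ and $x\in X$. If $x,f(x),\dots,f^{n-1}(x)$ are distinct, we denote by $\Pat(x,f,n)$ the permutation in $\S_n$ whose entries are in the same relative order. The permutations that arise in this way are the {\em allowed patterns} of $f$, and they are said to be {\em realized} by $f$. Throughout the paper, $m=n-1$.

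\subsection{Signed shifts}
A {\em signature} is a sequence $\sigma=\sigma_0\sigma_1\dots\sigma_{N-1}$ of $N\ge2$ signs, which we identify with $\pm1$. Let $\W_N$ be the set of infinite words $w=w_1w_2\dots$ over $\{0,\dots,N-1\}$. We write $w_{[i,j]}=w_i\dots w_j$ and $w_{[i,\infty)}=w_iw_{i+1}\dots$. The sign of a finite word $v$ is $\sgn(v)=\prod_i\sigma_{v_i}$, and we call $v$ {\em positive} or {\em negative} accordingly. If $v,w\in\W_N$ first differ in position $i$, we let
$$v<w\quad\Longleftrightarrow\quad \sgn(v_{[1,i-1]})\,(w_i-v_i)>0.$$
The {\em signed shift} $\Sigma=\Sigma_\sigma$ is the map $w\mapsto w_{[2,\infty)}$ on this ordered set. Let $a_n(\sigma)$ be its number of allowed patterns of length $n$.

Let $\sigma\rev=\sigma_{N-1}\dots\sigma_0$. Replacing each letter $t$ by $N-1-t$ is an order-reversing conjugacy between $\Sigma_\sigma$ and $\Sigma_{\sigma\rev}$, so $a_n(\sigma)=a_n(\sigma\rev)$.

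The smallest and largest words of $\W_N$ are given in the following table, together with a constant $\kappa$ that we will need.
$$\begin{array}{c|c|c|c}
\sigma_0\,\sigma_{N-1}&\wmin&\wmax&\kappa\\ \hline
+\,+&0^\infty&(N{-}1)^\infty&2/N\\
+\,-&0^\infty&(N{-}1)0^\infty&1/N\\
-\,+&0(N{-}1)^\infty&(N{-}1)^\infty&1/N\\
-\,-&(0(N{-}1))^\infty&((N{-}1)0)^\infty&2/N^2
\end{array}$$

A finite word is {\em primitive} if it is not a power of a shorter word. There are $\psi_N(b)=\sum_{d|b}\mu(d)N^{b/d}$ primitive words of length $b$. Summing the main formula of~\cite{Eli} over the number of symbols gives the following.

\begin{proposition}[\cite{Eli}]\label{prop:eli}
For $n,N\ge2$,
$$a_n(+^N)=\sum_{i=0}^{N-2}(-1)^i\binom{m}{i}\Big((N-i-2)(N-i)^{m-1}+\sum_{b=1}^{m}\psi_{N-i}(b)(N-i)^{m-b}\Big).$$
\end{proposition}

Since $\psi_N(b)=N^b+O(N^{b/2})$, the inner sums satisfy
\beq\label{eq:mobius}
\sum_{b=1}^m\psi_N(b)N^{m-b}=N^m\Big(m+\sum_{d\ge2}\frac{\mu(d)}{N^{d-1}-1}\Big)+O(N^{m/2}).
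\eeq
Implied constants may depend on the signatures under consideration. The notation $\tO$ also hides a fixed power of $\log m$.

\subsection{Cells and turning points}\label{sec:cells}
Let $\varphi:\W_N\to[0,1]$ be the map determined by $\varphi(tw)=(t+\varphi(w))/N$ if $\sigma_t=+$, and $\varphi(tw)=(t+1-\varphi(w))/N$ if $\sigma_t=-$. It is weakly increasing, and it sends a uniformly random word to a uniformly random point. The words with a given prefix $v$ of length $b$ are mapped onto an interval $[kN^{-b},(k+1)N^{-b}]$ with $k$ an integer, and
\beq\label{eq:cell}
\varphi(vw)=\begin{cases}(k+\varphi(w))N^{-b}&\mbox{if $v$ is positive,}\\ (k+1-\varphi(w))N^{-b}&\mbox{if $v$ is negative.}\end{cases}
\eeq
We call this interval the {\em cell} of $v$. It has {\em level} $b$ and {\em sign} $\sgn(v)$. If $\|x\|$ is the distance from $x$ to the nearest integer, then (\ref{eq:cell}) gives
\beq\label{eq:norm}
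\|\varphi(\Sigma^bw)\|=\|N^b\varphi(w)\|.
\eeq

Let $T=\{t:1\le t\le N-1,\ \sigma_{t-1}\ne\sigma_t\}$ be the set of {\em turning points}, and let $s=|T|$. A turning point $t$ is a {\em valley} if $\sigma_t=+$ and a {\em peak} if $\sigma_t=-$. Given $t\in T$, let $\omega=\wmin$ for a valley and $\omega=\wmax$ for a peak, and let $c_\ell=\varphi(\Sigma^\ell(t\omega))$. Thus $c_0=t/N$, and $c_\ell\in\{0,1\}$ for $\ell\ge1$. For every $v$, the cells of $(t-1)v$ and $tv$ are symmetric about $c_0$ and have opposite signs. They are adjacent to $c_0$ exactly when $v$ is a prefix of $\omega$.

For $b\ge2$ and $0\le h<N^{b-2}$, define
$$d_t(h,b)=\begin{cases}t&\mbox{if the cell }[c_0+hN^{-b},\,c_0+(h+1)N^{-b}]\mbox{ is positive,}\\ N-t&\mbox{otherwise.}\end{cases}$$
The word of this cell has the form $t\omega_1v$. The table shows that $\omega_2\omega_3$ is always positive, so the cell for $(h,b+2)$ has word $t\omega_1\omega_2\omega_3v$ and the same sign. We can therefore extend $d_t(h,b)$ to all integers $h\ge0$ and $b\in\mathbb Z$ by the rule $d_t(h,b)=d_t(h,b+2)$.

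\section{The number of allowed patterns of a signed shift}\label{sec:count}

For $t\in T$, let
$$\rho_t(h,b)=\frac{Nh+d_t(h,b)}{N^{b+1}},\qquad
\gamma_t=\sum_{k\ge1}\Big(N^{-k}+2\sum_{\ell>k,\ c_\ell=c_k}N^{-\ell}\Big).$$
Define $C_\sigma=1-\kappa+\sum_{d\ge2}\mu(d)/(N^{d-1}-1)$ and
\begin{align*}
\Phi_\sigma(x)&=2x^2\sum_{t\in T}\sum_{b\in\mathbb Z}\sum_{h\ge0}N^{-2b}e^{-2x\rho_t(h,b)},\\
\Psi_\sigma(x)&=2x^2\sum_{t\in T}\sum_{b\in\mathbb Z}\sum_{h\ge0}(b-\gamma_t-\log_Nx)\,N^{-2b}e^{-2x\rho_t(h,b)}.
\end{align*}
For $x>0$ and $X=xN^{-b}$, comparison with a geometric series gives
\beq\label{eq:geom}
x^2N^{-2b}\sum_{h\ge0}e^{-x\rho_t(h,b)}\le X(1+X)e^{-X/N}.
\eeq
Hence $\Phi_\sigma$ and $\Psi_\sigma$ are analytic for $\operatorname{Re}x>0$. Both are invariant under $x\mapsto N^2x$, as one sees by replacing $b$ with $b+2$. They vanish if $\sigma$ is constant, and otherwise $\Phi_\sigma$ is positive on $(0,\infty)$.

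\begin{theorem}\label{th:main}
For every signature $\sigma$ of length $N$ with $s$ turning points,
$$a_n(\sigma)=\frac{N^m}{2^s}\left(m+C_\sigma+\frac{\Phi_\sigma(m)\log_Nm+\Psi_\sigma(m)}{m^2}+\tO(m^{-5/2})\right),$$
where $m=n-1$.
\end{theorem}

\begin{example}
Let $\sigma={+}{-}{+}$, the signature of the Chebyshev polynomial $4x^3-3x$. The cells of each level alternate in sign. For both turning points, $\gamma_t=1$, and $d_t(h,b)$ is $2$ for even $h$ and $1$ for odd $h$. The oscillating term is
$$\frac{\Phi_\sigma(m)\log_3m+\Psi_\sigma(m)}{m^2}=4\sum_{b\in\mathbb Z}\frac{b-1}{9^b}\sum_{k\ge1,\ 3\nmid k}e^{-4km/3^{b+1}}.$$
\end{example}

The proof has two parts. In Subsections~\ref{sec:perms} and~\ref{sec:words} we reduce the count to that of certain words ending in a square. In Subsections~\ref{sec:holes} and~\ref{sec:proof} we estimate the number of these words.

\subsection{The permutations compatible with a word}\label{sec:perms}
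A word $z$ of length $m$ is {\em compatible} with $\pi\in\S_n$ if, for all $i,j\le m$ with $\pi(i)<\pi(j)$, either $z_i<z_j$, or $z_i=z_j$ and $\sigma_{z_i}(\pi(j+1)-\pi(i+1))>0$. If $\pi=\Pat(zv,\Sigma,n)$ for some $v\in\W_N$, then $z$ is compatible with $\pi$, and we say that the pair $(\pi,z)$ is {\em realized}.

Suppose that $z$ ends with $qq$, where $q$ is primitive and negative, and let $\delta=\pm1$. Put
$$w=zq^\infty,\qquad \epsilon_i=\delta\,(n+1-i)\sgn(z_{[i,m]})\quad(1\le i\le n).$$
The {\em spiral} $\pi(z,q,\delta)\in\S_n$ is the permutation giving the lexicographic order of the pairs $(w_{[i,\infty)},\epsilon_i)$. It is compatible with $z$. Indeed, when $w_{[i,\infty)}\neq w_{[j,\infty)}$ the required condition follows from the definition of the order on $\W_N$. In case of a tie with $i<j$, the order of $\epsilon_i$ and $\epsilon_j$ is decided by the sign of $\epsilon_i$, which is $\sigma_{z_i}$ times the sign of $\epsilon_{i+1}$.

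The next lemma recasts the characterization of Archer~\cite{Arc} and of Elizalde and Moore~\cite{EM}. Spirals correspond to the invalid segmentations of~\cite{EM}, and realized pairs to the intervals of words described there. We need the explicit form of the spirals, so we give a proof. The map $g$ in it comes from~\cite{Eli}.

\begin{lemma}\label{lem:kinds}
Let $y_i=(z_{[i,m]})^\infty$ and $Y=\{y_1,\dots,y_m\}$. Every $\pi$ compatible with $z$ satisfies exactly one of the following.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item The pair $(\pi,z)$ is realized. In this case $\pi(i)$ and $\pi(j)$ lie on the same side of $\pi(n)$ whenever $y_i=y_j$.
\item $\pi=\pi(z,q,\delta)$ for a unique $(q,\delta)$. In this case $\pi(n-|q|)$ and $\pi(n-2|q|)$ are the two values $\pi(n)\pm1$.
\item Either $\pi(n)=1$ and $\wmin\in Y$, or $\pi(n)=n$ and $\wmax\in Y$.
\end{enumerate}
The number of permutations of kind (a) is $1+|Y\setminus\{\wmin,\wmax\}|$.
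\end{lemma}

\begin{proof}
Let $\eta_i$ be the sign of $\pi(n)-\pi(i)$. A compatible $\pi$ is determined by $\eta$, because two entries can be compared by advancing both indices until the letters differ or one index reaches $n$.

For a nonempty finite word $p$ and $v\in\W_N$, we have
\beq\label{eq:pv}
v\mbox{ compares with }pv\mbox{ as it does with }p^\infty.
\eeq
Indeed, if $v$ and $p^\infty$ first differ in position $i$, then $pv$ and $p^\infty$ agree in their first $i$ letters. It follows that $\Pat(zv,\Sigma,n)$ is defined if and only if $v\notin Y$, and that it has $\eta_i=+$ exactly when $v>y_i$. Thus the permutations of kind (a) correspond to the nonempty intervals among the $|Y|+1$ into which $Y$ cuts $\W_N\setminus Y$.

If two words are consecutive in $\W_N$, each of them is extreme among the words with some prefix, so each ends in $\wmin$ or $\wmax$. If they are also periodic, they must be $\wmin$ and $\wmax$ themselves, which are not consecutive. So an interval is empty only if it lies below $\wmin$ or above $\wmax$. This proves the assertions about kind (a).

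Now let $\pi$ be any compatible permutation. Choose $k$ with $|\pi(k)-\pi(n)|=1$, and let $w=zy_k$. We claim that
\beq\label{eq:eta}
\mbox{if }y_i\ne y_k,\mbox{ then }\eta_i=+\mbox{ if and only if }y_k>y_i.
\eeq
Let $g(i)=i+1$ for $i<m$ and $g(m)=k$, so that $w_{[i,\infty)}=z_iz_{g(i)}z_{g^2(i)}\dots$. Suppose that $i,j\le m$ and $w_{[i,\infty)}\ne w_{[j,\infty)}$. If $z_i=z_j$, then $g(i)\ne g(j)$, and so $\pi(g(i)),\pi(g(j))$ compare as $\pi(i+1),\pi(j+1)$ do. By induction on the position of the first difference, $\pi(i),\pi(j)$ compare as $w_{[i,\infty)},w_{[j,\infty)}$ do. Taking $j=k$ and using (\ref{eq:pv}) gives (\ref{eq:eta}).

Write $y_k=q^\infty$ with $q$ primitive of length $b$. The indices $i$ with $y_i=y_k$ are $n-b,n-2b,\dots,n-Rb$ for some $R\ge1$. Let $\xi_r=\pi(n-rb)$. By compatibility, the sign of $\xi_{r+1}-\xi_{r'+1}$ is $\sgn(q)$ times that of $\xi_r-\xi_{r'}$, for $0\le r,r'<R$. If $q$ is positive, the sequence $\xi$ is monotone. If $q$ is negative then, up to reversing all inequalities, either $\xi_0<\xi_2<\xi_4<\dots<\xi_3<\xi_1$, or $R\ge2$ and
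\beq\label{eq:spiral}
\dots<\xi_4<\xi_2<\xi_0<\xi_1<\xi_3<\cdots.
\eeq
Except in case (\ref{eq:spiral}), all of $\xi_1,\dots,\xi_R$ lie on the same side of $\xi_0$. Then $\eta$ is the sign vector of the interval just above or just below $y_k$, so $\pi$ is of kind (a) if this interval is nonempty and of kind (c) if it is empty.

In case (\ref{eq:spiral}) there are at most two possible vectors $\eta$ for each $q$. The two spirals $\pi(z,q,\pm1)$ have $\eta_{n-b}=\delta=-\eta_{n-2b}$. By (\ref{eq:eta}), they have $y_k=q^\infty$ for both choices of $k$, and they fall under case (\ref{eq:spiral}). So they are the only permutations in this case, and their two choices of $k$ are $n-b$ and $n-2b$. In particular $\pi$ determines $(q,\delta)$, and it is not of kind (a) or (c).
\end{proof}

Each word is therefore compatible with $O(m)$ permutations. Since $|Y|$ is the number of primitive suffixes of $z$, the number of realized pairs for $m\ge2$ is
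\beq\label{eq:I}
I_m=(1-\kappa)N^m+\sum_{b=1}^m\psi_N(b)N^{m-b}=N^m(m+C_\sigma)+O(N^{m/2}).
\eeq
For $\sigma=+^N$, this is the term $i=0$ of Proposition~\ref{prop:eli}.

\subsection{The words compatible with a permutation}\label{sec:words}
List the values $\pi(i+1)$, for $1\le i\le m$, in order of increasing $\pi(i)$. This sequence is the marked cycle $\hat\pi$ of~\cite{Eli} with its star deleted. The words compatible with $\pi$ correspond to the ways of cutting it into $N$ consecutive blocks, possibly empty, so that block $t$ is increasing if $\sigma_t=+$ and decreasing if $\sigma_t=-$. The letter $z_i$ is the number of the block containing $\pi(i+1)$.

Call a compatible pair $(\pi,z)$ {\em tidy} if every block has at least two entries, and no two adjacent blocks of the same sign form a monotone sequence together. For any compatible pair and $t\in T$, the {\em turning index} of $t$ is the index $i$ with $z_i\in\{t-1,t\}$ for which $\pi(i+1)$ is largest if $t$ is a peak, and smallest if $t$ is a valley. It is undefined if neither letter occurs. The next proof uses the greedy cutting familiar from grid classes; see~\cite[Chapter~3]{Bev}.

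\begin{lemma}\label{lem:tidy}
If $(\pi,z)$ is tidy, then exactly $2^s$ words are compatible with $\pi$. They are obtained from $z$ by giving the turning index of each $t\in T$ either of the letters $t-1$ and $t$. The number of compatible pairs that are not tidy is $O(m^2(N-1)^m)$.
\end{lemma}

\begin{proof}
Let $e_t$ be the total size of blocks $0,\dots,t-1$, and let $e'_t$ be the same quantity for another cutting. For $t\in T$, the entry belonging to the turning index is in a position $k_t\in\{e_t,e_t+1\}$. For $t\notin T$, let $k_t=e_t$. For $1\le t\le N-1$, the entries in positions $k_t$ and $k_t+1$ are ordered in the direction opposite to $\sigma_{t-1}$. If $e'_{t-1}\le k_{t-1}$, then $e'_{t-1}<k_t$, and so $e'_t\le k_t$. Thus $e'_t\le k_t$ for all $t$, by induction.

The same argument from right to left gives $e'_t\ge k_t-1$ for $t\in T$ and $e'_t\ge k_t$ for $t\notin T$. All $2^s$ remaining choices give cuttings, since the positions $k_t$ are distinct and, for $t\in T$, the entry in position $k_t$ is extreme in both adjacent blocks.

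If $(\pi,z)$ is not tidy, then either some letter occurs at most once in $z$, or merging two blocks gives a compatible word that omits a letter. In the first case there are $O(m(N-1)^m)$ choices of $z$. In the second there are $O((N-1)^m)$ merged words and $O(m)$ ways to undo the merge. In both cases there are $O(m)$ choices of $\pi$.
\end{proof}

Let $J_m$ be the number of triples $(z,q,\delta)$ such that the pair $(\pi(z,q,\delta),z)$ has a turning index among the last $2|q|$ positions of $z$.

\begin{proposition}\label{prop:IJ}
We have $2^sa_n(\sigma)=I_m+J_m+O(m^2(N-1)^m)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tidy}, up to the stated error, $2^sa_n(\sigma)$ is the number of tidy pairs $(\pi,z)$ with $\pi$ allowed. We go through the three kinds in Lemma~\ref{lem:kinds}. In kind (a), $\pi$ is allowed.

Suppose that $\pi=\pi(z,q,\delta)$, and let $b=|q|$. If no turning index is among the last $2b$ positions, then every compatible word ends with $qq$. Since $\pi(n)$ lies between $\pi(n-b)$ and $\pi(n-2b)$, none of them gives a realized pair. Otherwise, changing one letter gives a compatible word $z'$ whose last $2b$ letters do not form a square. The pair $(\pi,z')$ is not of kind (b), because $\pi$ determines the length of $q$. It is not of kind (c), because $1<\pi(n)<n$. So $\pi$ is allowed.

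In kind (c), we may assume by symmetry that $\pi(n)=1$ and $\wmin=q^\infty$ for a primitive suffix $q$ of $z$. If $\sigma_0=+$, then $q=0$, and compatibility gives $\pi(m)=2$. Otherwise $\sigma_0=\sigma_{N-1}=-$ and $q=0(N{-}1)$, and compatibility gives $\pi(m)=n$ and then $\pi(m-1)=2$. So the letters of $q$ correspond to the first or last entry of the sequence being cut. Since $1<k_t<m$ for $t\in T$, every compatible word ends with $q$ and gives a pair of kind (c). Thus $\pi$ is not allowed.
\end{proof}

\begin{example}
For $\sigma={+}{-}$ and $3\le n\le7$, one finds $I_m=8,22,56,142,338$ and $J_m=2,2,6,8,18$. The averages $5,12,31,75,178$ are the values of $a_n(\sigma)$ listed in~\cite{OEIS}.
\end{example}

\subsection{Orbits that avoid a turning point}\label{sec:holes}
From here to the end of the section, $m$ is large and
$$L=\log_Nm,\qquad r=\lceil4L\rceil,\qquad \rho_*=(\log m)^3/m.$$
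Let $q$ be a primitive negative word of length $b\le m/2$, and let $j=m-2b$. Choose a word $u$ of length $j$ and a sign $\delta$ uniformly at random. Let $P(q)$ be the probability that $\pi(uqq,q,\delta)$ has a turning index greater than $j$. Then
\beq\label{eq:J}
J_m=2N^m\sum_qN^{-2|q|}P(q).
\eeq
Put $w=uq^\infty$ and $x_i=\varphi(w_{[i,\infty)})$. Fix $t\in T$, with $\omega$ and $c_\ell$ as in Subsection~\ref{sec:cells}. If $w_i\in\{t-1,t\}$, then $|x_{i+1}-c_1|=N|x_i-c_0|$, where $c_1=1$ for a peak and $c_1=0$ for a valley. Hence the turning index of $t$ minimizes $|x_i-c_0|$ over $i\le m$, provided that this minimum is less than $1/N$.

The next lemma is a form of the usual exponential law for visits to a small hole (compare~\cite{KL}). We derive it from the Chen--Stein bound \cite[Theorem~1]{AGG}. This says that if each of finitely many events $B_i$ is independent of the family $\{B_k:|k-i|\ge r\}$, and $\lambda=\sum_i\Pr(B_i)$, then
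\beq\label{eq:CS}
|\Pr(\mbox{no $B_i$ occurs})-e^{-\lambda}|\le\sum_{|i-k|<r}\Pr(B_i)\Pr(B_k)+\sum_{0<|i-k|<r}\Pr(B_i\cap B_k).
\eeq

\begin{lemma}\label{lem:hole}
(a) If $j\ge m/2$, then with probability $1-O(m^{-4})$ some $i\le j$ has $|x_i-c_0|<\rho_*$.

(b) Let $j\ge m-3L$ and $0<\rho\le\rho_*$. There is an event $F$, depending only on $u_{[1,j-r]}$, with $\Pr(F)=e^{-2m\rho}+\tO(1/m)$ and the following property. Outside an event of probability $\tO(1/m)$, the minimum of $|x_i-c_0|$ over $i\le j-r$ is greater than $\rho$ if $F$ holds, and less than $\rho$ if it does not.
\end{lemma}

\begin{proof}
(a) Let $k\le r$ be the smallest integer with $N^{-k}<\rho_*$, and take a cell of level $k$ adjacent to $c_0$. The probability that its word is none of $\lfloor j/k\rfloor$ disjoint factors of $u$ is at most $\exp(-\lfloor j/k\rfloor\rho_*/N)=O(m^{-4})$.

(b) For $i\le j-2r$, let $B_i$ be the event that the cell of $u_{[i,i+r-1]}$ lies in $(c_0-\rho,c_0+\rho)$. Let $F$ be the event that no $B_i$ occurs. We have $\Pr(B_i)=2\rho+O(m^{-4})$, and $B_i$ implies $|x_i-c_0|<\rho$. The probability that $|x_i-c_0|\le\rho$ while $B_i$ fails is $O(m^{-4})$. For each $i$ with $j-2r<i\le j-r$, the probability that $|x_i-c_0|\le\rho$ is $O(\rho_*)$. This gives the stated property of $F$.

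By (\ref{eq:norm}), $\Pr(B_i\cap B_{i+\ell})$ is at most the measure of the set of $x$ with
$$|x-c_0|\le\rho_*\quad\mbox{and}\quad\big|\,\|N^\ell x\|-\|c_0\|\,\big|\le\rho_*.$$
If $N^\ell\rho_*<1/(2N)$, this set is empty, because $N^\ell c_0$ is an integer and $\|c_0\|\ge1/N$. Otherwise the second condition defines a set of period $N^{-\ell}\le2N\rho_*$ and density at most $4\rho_*$, so the measure is $O(\rho_*^2)$. The right side of (\ref{eq:CS}) is therefore $O(mr\rho_*^2)=\tO(1/m)$. Finally, $\lambda=2m\rho+\tO(1/m)$.
\end{proof}

Say that a negative word $p$ is {\em close to $t$} if $\rho(p)=|\varphi(p^\infty)-t/N|$ is at most $\rho_*$.

\begin{lemma}\label{lem:close}
The words of length $b$ that are close to $t$ correspond bijectively to the integers $h\ge0$ with $\rho_t(h,b)/(1+N^{-b})\le\rho_*$, and this quotient equals $\rho(p)$. There are $O(\rho_*N^b)$ of them, and there are none unless $N^{-b}\le2N\rho_*$.
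\end{lemma}

\begin{proof}
A close word starts with $t-1$ or $t$. By (\ref{eq:cell}), a negative word $p$ with cell $[kN^{-b},(k+1)N^{-b}]$ has $\varphi(p^\infty)=(k+1)/(N^b+1)$. For $0\le h<N^{b-1}$, exactly one of the two cells with $k=tN^{b-1}+h$ and $k=tN^{b-1}-h-1$ is negative. The resulting values of $\rho(p)$ are, respectively,
$$\frac{Nh+N-t}{N(N^b+1)}\qquad\mbox{and}\qquad\frac{Nh+t}{N(N^b+1)}.$$
If either quantity is at most $\rho_*$, then $Nh+1\le2\rho_*N^{b+1}$. This gives the last two claims. It also gives $b\ge2$ and $h<N^{b-2}$, so the numerator is $Nh+d_t(h,b)$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $p$ be close to $t$, with $b=|p|\le3L/2$ and $\rho=\rho(p)$. Then $p$ is primitive, no other rotation of $p$ is close to a turning point, and the sum of $P(q)$ over the rotations $q$ of $p$ is
$$(b-\gamma_t)e^{-2m\rho}+\tO(m^{-1/2}).$$
\end{lemma}

\begin{proof}
For $1\le k\le b$, let $q_k$ be the rotation with $q_k^\infty=\Sigma^kp^\infty$, and let $\bar x_k=\varphi(q_k^\infty)$. By (\ref{eq:norm}), $\|\bar x_k\|=\|N^k\rho\|$. For $k\le b/2$ this is at most $m^{3/4}\rho_*$, so $q_k$ is not close to any turning point. In particular $q_k\ne p$, so $p$ is primitive. If $q_k$ were close to a turning point for some $b/2<k<b$, the same argument applied to $q_k$ would show that $p$ is not close to $t$.

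Fix $q=q_k$. By Lemma~\ref{lem:hole}(a), the turning points other than $t$ contribute $O(m^{-4})$ to $P(q)$. The minimum of $|x_i-c_0|$ over $j<i\le m$ is $\rho$, and it is attained at two indices. Let $\theta_k$ be the probability that the turning index of $t$, computed among the indices $i>j-r$ only, is at most $j$. This event depends only on $\delta$ and the last $r$ letters of $u$. It is thus independent of the event $F$ of Lemma~\ref{lem:hole}(b), and
$$P(q_k)=e^{-2m\rho}(1-\theta_k)+\tO(1/m).$$
It remains to show that $\sum_k\theta_k=\gamma_t+\tO(m^{-1/2})$.

For $1\le\ell\le r$, the last $\ell$ letters of $u$ select a uniformly random cell of level $\ell$, which contains $x_{j+1-\ell}$. Let $E_\ell$ be the event that this cell is adjacent to $c_0$. It has probability $2N^{-\ell}$, and by (\ref{eq:cell}) it implies
\beq\label{eq:dist}
|x_{j+1-\ell}-c_0|=N^{-\ell}|\bar x_k-c_\ell|.
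\eeq
At most $2\rho N^\ell$ other cells of level $\ell$ meet $[c_0-\rho,c_0+\rho]$. Up to an error $O(r\rho)=\tO(1/m)$, we therefore only need to consider the events $E_\ell$ for which (\ref{eq:dist}) is at most $\rho$.

{\it Case 1: $k\le L/2$.} Since $0<\rho<N^{-k}$, the word $p^\infty$ begins with $(t-1)\omega_{[1,k-1]}$ or $t\omega_{[1,k-1]}$, and $|\bar x_k-c_k|=N^k\rho=o(1)$. If $c_\ell\neq c_k$, then (\ref{eq:dist}) can be at most $\rho$ only when $N^{-\ell}\le2\rho$, and these events have total probability $O(\rho)$. If $c_\ell=c_k$, then (\ref{eq:dist}) equals $N^{k-\ell}\rho$.

We are left with the events $E_\ell$ with $\ell\ge k$ and $c_\ell=c_k$. They are disjoint, because on $E_\ell$ the points $x_i$ with $j+1-\ell<i\le j$ satisfy $\|x_i\|\le N^k\rho$, and so they are far from $c_0$. If $\ell>k$, then $x_{j+1-\ell}$ is at distance less than $\rho$ from $c_0$, and $E_\ell$ counts fully towards $\theta_k$.

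If $\ell=k$, there is a tie. The index $i=j+1-k$ and the two minimizing indices greater than $j$ are all followed by the word $\Sigma p^\infty$. Of the three corresponding values of $\epsilon$, the one of largest absolute value is $\epsilon_{i+1}$. So $i$ is the turning index for exactly one of the two values of $\delta$. Altogether,
$$\theta_k=N^{-k}+2\sum_{\ell>k,\ c_\ell=c_k}N^{-\ell}+\tO(1/m).$$

{\it Case 2: $k>L/2$.} If (\ref{eq:dist}) is at most $\rho$, then $N^{-\ell}\le\rho/\|\bar x_k\|$. Hence $\theta_k\le4\rho/\|\bar x_k\|+\tO(1/m)$. If $N^k\rho\le1/2$, then $\rho/\|\bar x_k\|=N^{-k}\le m^{-1/2}$. Otherwise we use $1/(2N)\le\|\bar x_b\|\le N^{b-k}\|\bar x_k\|$ to get
$$\rho/\|\bar x_k\|\le2N^{b-k+1}\rho\le4N^{b+1}\rho^2=\tO(m^{-1/2}).$$

By Lemma~\ref{lem:close} we have $b>L/2$, so summing over $k$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}
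We split the sum in (\ref{eq:J}). Words longer than $m/4$ contribute $O(N^{-m/4})$. The other words with no rotation close to a turning point contribute $O(m^{-4})$, by Lemma~\ref{lem:hole}(a) and the bound $\sum_qN^{-2|q|}\le1$. By Lemma~\ref{lem:close}, the words longer than $3L/2$ that have a close rotation contribute
$$O\Big(\sum_{b>3L/2}b\,\rho_*N^{-b}\Big)=\tO(m^{-5/2}).$$
Each remaining word is a rotation of a unique close word $p$, and Lemma~\ref{lem:orbit} applies. By Lemma~\ref{lem:close}, the sum of $N^{-2|p|}$ over all close words is $O(\rho_*^2)$. Therefore
$$\frac{J_m}{N^m}=2\sum_{t\in T}\ \sum_{\substack{p\text{ close to }t\\ |p|\le3L/2}}(|p|-\gamma_t)N^{-2|p|}e^{-2m\rho(p)}+\tO(m^{-5/2}).$$

Index the words $p$ by pairs $(h,b)$ as in Lemma~\ref{lem:close}. Replacing $\rho(p)$ by $\rho_t(h,b)$ changes each exponent by $O(m\rho_*^2)=\tO(1/m)$, and so it changes the sum by $\tO(m^{-3})$. We now extend the sum to all $h\ge0$ and $b\in\mathbb Z$. By (\ref{eq:geom}), the terms with $b>3L/2$ add $\tO(m^{-5/2})$. All other new terms have $\rho_t(h,b)>\rho_*$, hence $e^{-2m\rho_t(h,b)}\le e^{-(\log m)^3}e^{-m\rho_t(h,b)}$, and (\ref{eq:geom}) shows that they are negligible. We obtain
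$$\frac{J_m}{N^m}=\frac{\Phi_\sigma(m)\log_Nm+\Psi_\sigma(m)}{m^2}+\tO(m^{-5/2}).$$
The theorem now follows from Proposition~\ref{prop:IJ} and (\ref{eq:I}).

\section{Signed shifts with the same number of allowed patterns}\label{sec:wilf}

In this section we solve the analogue of the Wilf classification problem for signed shifts. In fact, for almost all $n$, the single number $a_n(\sigma)$ identifies $\sigma$ among the signatures of length $N$, up to reversal.

\begin{theorem}\label{th:wilf}
Two signatures satisfy $a_n(\sigma)=a_n(\tau)$ for all $n$ if and only if $\tau\in\{\sigma,\sigma\rev\}$. For any other pair there is $c>0$ such that $a_n(\sigma)=a_n(\tau)$ for only $O(X^{1-c})$ values $n\le X$.
\end{theorem}

Let $\nu_\sigma$ be the measure on $(0,\infty)$ obtained by placing a mass $N^{-2b}$ at $\rho_t(h,b)$ for each $(t,h,b)$. Then
\beq\label{eq:laplace}
\Phi_\sigma(x)=2x^2\int_0^\infty e^{-2x\rho}\,d\nu_\sigma(\rho).
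\eeq

\begin{lemma}\label{lem:recover}
The data $N$, $s$, $\kappa$ and $\Phi_\sigma$ determine $\sigma$ up to reversal.
\end{lemma}

\begin{proof}
We have $\sigma_0=\sigma_{N-1}$ exactly when $s$ is even, and then $\kappa$ gives their common value. This settles the case $s=0$, so assume that $s>0$.

By uniqueness of Laplace transforms, $\Phi_\sigma$ determines $\nu_\sigma$. The numerator $Nh+d_t(h,b)$ is never divisible by $N$, so $\rho_t(h,b)$ determines $b$, $h$ and $d_t(h,b)$. We thus know the multiset $\{d_t(h,0):t\in T\}$ for each $h$.

Let $0\le h<N$. We can compute $d_t(h,0)=d_t(h,4)$ from a cell of level $4$. Its word is $t\omega_1\omega_2$ followed by the letter $h$ if $t\omega_1\omega_2$ is positive, and by the letter $N-1-h$ otherwise.

{\it Case 1: $\sigma_0\ne\sigma_{N-1}$.} After a reversal we may assume that $\sigma_0=+$. Then $t\omega_1\omega_2$ is positive for peaks and valleys alike, so $d_t(0,0)=t$. We know $T$, and hence $\sigma$.

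{\it Case 2: $\sigma_0=\sigma_{N-1}$.} Now $\sgn(t\omega_1\omega_2)=\sigma_t$, so the sign of the cell is $\sigma_h$ for a valley and $-\sigma_{N-1-h}$ for a peak. Let $\mathbf f_t=\mathbf e_t-\mathbf e_{N-t}$, where $\mathbf e_1,\dots,\mathbf e_{N-1}$ is the standard basis of $\mathbb R^{N-1}$. Let $\mathbf v$ and $\mathbf p$ be the sums of $\mathbf f_t$ over the valleys and over the peaks. Since $\mathbf f_{N-t}=-\mathbf f_t$, we know the vectors
$$\sum_{t\in T}\mathbf f_{d_t(h,0)}=\sigma_h\mathbf v-\sigma_{N-1-h}\mathbf p=\alpha_h(\mathbf v-\mathbf p)+\beta_h(\mathbf v+\mathbf p),$$
where $\alpha=(\sigma+\sigma\rev)/2$ and $\beta=(\sigma-\sigma\rev)/2$. Adding and subtracting the vectors for $h$ and $N-1-h$, we find $\alpha_h(\mathbf v-\mathbf p)$ and $\beta_h(\mathbf v+\mathbf p)$ for every $h$.

Coordinate $t$ of $\mathbf v-\mathbf p$ is
$$\frac{\sigma_t-\sigma_{t-1}}2-\frac{\sigma_{N-t}-\sigma_{N-t-1}}2=\alpha_t-\alpha_{t-1}.$$
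If $\mathbf v=\mathbf p$, then every $\alpha_t$ equals $\alpha_0=\sigma_0$, which forces $\sigma$ to be constant. So $\mathbf v\ne\mathbf p$, and since $\alpha_0=\pm1$ is known, we recover $\alpha$.

If $\mathbf v+\mathbf p=0$, then $T$ is invariant under $t\mapsto N-t$, so $\sigma=\sigma\rev$ and $\beta=0$. It follows that the vectors $\beta_h(\mathbf v+\mathbf p)$ all vanish only if $\beta=0$. If they do not all vanish, they determine $\beta$ up to a scalar, and hence up to sign, because its entries are in $\{0,\pm1\}$. Finally, $\alpha+\beta=\sigma$ and $\alpha-\beta=\sigma\rev$.
\end{proof}

{\em Proof of Theorem~\ref{th:wilf}.}
Suppose that $\tau\notin\{\sigma,\sigma\rev\}$ and that $a_n(\sigma)=a_n(\tau)$ for infinitely many $n$. By Theorem~\ref{th:main}, the two signatures have the same $N$, $s$ and $\kappa$. By Lemma~\ref{lem:recover}, $G=\Phi_\sigma-\Phi_\tau$ is not identically zero. Let
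$$G_k(x)=G(x)+\frac{G(x)\log_Nx+\Psi_\sigma(x)-\Psi_\tau(x)}{2k}.$$
If $a_n(\sigma)=a_n(\tau)$ and $m=N^{2k}x$ with $1\le x<N^2$, then Theorem~\ref{th:main} gives $G_k(x)=O(N^{-k/2})$.

Take a closed disk in $\operatorname{Re}x>0$ that contains $[1,N^2]$ in its interior and has no zero of $G$ on its boundary. Let $K$ be the number of zeros of $G$ inside, with multiplicity. As $G_k\to G$ uniformly on the disk, $G_k$ has exactly $K$ zeros $\zeta_1,\dots,\zeta_K$ there for large $k$. By the minimum modulus principle, $|G_k(x)|/\prod_i|x-\zeta_i|$ is bounded below on the disk, uniformly in large $k$. So $K\ge1$, and $x$ is within $O(N^{-k/(2K)})$ of some $\zeta_i$. This leaves $O(N^{2k-k/(2K)})$ values of $m$ for each $k$, and we can take $c=1/(4K)$.\qquad\endproof

When two signatures differ in $N$, $s$ or $\kappa$, Theorem~\ref{th:main} says which of them has more patterns for large $n$. In general, neither needs to stay ahead.

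\begin{proposition}\label{prop:race}
Let $\sigma$ and $\tau$ be the signatures of length $N$ that start with $+$ and have turning points $\{1,5,6\}$ and $\{2,3,4\}$, respectively. If $N$ is large enough, then $a_n(\sigma)-a_n(\tau)$ changes sign infinitely often.
\end{proposition}

\begin{proof}
Both signatures have $s=3$ and end with $-$. The word $t\omega_{[1,k]}$ is then positive for all $k\ge1$, so $d_t(0,b)=t$ for all $b$. Fix $x>0$, put $y=e^{-2x}$, and let $N\to\infty$. In the triple sum defining $\Phi_\sigma(x)$, the terms with $(h,b)=(0,-1)$ give $N^2\sum_{t\in T}y^t$. The other terms with $b<0$ give $o(1)$, and those with $b\ge0$ give $O(1)$, by (\ref{eq:geom}). Hence
$$\frac{\Phi_\sigma(x)-\Phi_\tau(x)}{2x^2N^2}\longrightarrow y+y^5+y^6-y^2-y^3-y^4.$$
The limit is positive at $y=1/2$ and negative at $y=9/10$. So $\Phi_\sigma-\Phi_\tau$ takes both signs when $N$ is large. Now apply Theorem~\ref{th:main} with $m=\lfloor N^{2k}x\rfloor$ and $k\to\infty$, for these two values of $x$.
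\end{proof}

\section{The signatures that admit a closed formula}\label{sec:closed}

A sequence is {\em P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients. These sequences are closed under sums and termwise products, and they include the usual binomial sums. By (\ref{eq:mobius}), the formula in Proposition~\ref{prop:eli} differs from a P-recursive sequence by a term exponentially smaller than $N^n$. The same holds for any linear combination, with polynomial coefficients, of P-recursive sequences and of sums (\ref{eq:mobius}) over alphabets of at most $N$ letters. The next theorem shows that no such expression can count the patterns of a signed shift with a turning point.

\begin{theorem}\label{th:closed}
For a signature $\sigma$ of length $N$, the following are equivalent.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\sigma=+^N$ or $\sigma=-^N$.
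\item The series $\sum_na_n(\sigma)x^n$ extends meromorphically to a neighborhood of $1/N$.
\item There is a P-recursive sequence $u_n$ with $a_n(\sigma)=u_n+o(N^n\log n/n^2)$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:trig}
If $\sigma$ is not constant, then the periodic function $y\mapsto\Phi_\sigma(e^y)$ is not a trigonometric polynomial. In particular, it is not constant.
\end{lemma}

\begin{proof}
Otherwise $\Phi_\sigma(x)/x^2$ would be a finite linear combination of the functions
$$x^{-\zeta}=\frac{2^\zeta}{\Gamma(\zeta)}\int_0^\infty e^{-2x\rho}\rho^{\zeta-1}\,d\rho,\qquad\operatorname{Re}\zeta=2.$$
By (\ref{eq:laplace}) and uniqueness of Laplace transforms, $\nu_\sigma$ would have a density. But $\nu_\sigma$ is nonzero and purely atomic.
\end{proof}

{\em Proof of Theorem~\ref{th:closed}.}
If $\sigma$ is constant, then $J_m=0$, and Proposition~\ref{prop:IJ} and (\ref{eq:I}) give
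$$a_n(\sigma)=N^m(m+C_\sigma)+O(m^2(N-1)^m+N^{m/2}).$$
So (ii) and (iii) hold. Assume from now on that $\sigma$ is not constant.

By Theorem~\ref{th:main}, for large $m$ the difference $a_n(\sigma)-2^{-s}N^m(m+C_\sigma)$ lies between two positive multiples of $N^m\log m/m^2$. Its generating function is singular at $1/N$ by Pringsheim's theorem. It is also bounded on $[0,1/N)$, so the singularity is not a pole. Since we have subtracted a rational function, (ii) fails.

Suppose that (iii) holds, and let $f(x)=\Phi_\sigma(x)/x^2$. The sequence
$$v_m=2^sN^{-m}u_{m+1}-m-C_\sigma$$
is P-recursive. Let $M\to\infty$ through powers of $N^2$. By Theorem~\ref{th:main}, uniformly for $m/M$ in compact subsets of $(0,\infty)$,
\beq\label{eq:scale}
v_m=M^{-2}\,(f(m/M)+o(1))\log_NM.
\eeq
Write the recurrence as $\sum_kp_k(m)\Delta^kv_m=0$, where $\Delta$ is the forward difference and the polynomials $p_k$ are not all zero. Let $D=\max_k(\deg p_k-k)$, and let $\lambda_k$ be the coefficient of $m^{D+k}$ in $p_k$. The $\lambda_k$ are not all zero.

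Let $g$ be a smooth function with compact support in $(0,\infty)$. Multiplying the recurrence by $g(m/M)$ and summing by parts, we get
$$\sum_mv_m\sum_k(-\nabla)^k\big[p_k(m)g(m/M)\big]=0,$$
where $\nabla$ is the backward difference. The inner sum vanishes unless $m/M$ lies in a fixed compact subset of $(0,\infty)$. There it equals $M^D(H(m/M)+O(1/M))$, where $H=\sum_k(-1)^k\lambda_k(x^{D+k}g)^{(k)}$. Divide by $M^{D-1}\log_NM$ and use (\ref{eq:scale}). In the limit, $\int fH=0$.

Since $g$ is arbitrary, integration by parts gives $\sum_k\lambda_kx^kf^{(k)}(x)=0$. The substitution $x=e^y$ turns this into a nontrivial linear differential equation with constant coefficients for $\Phi_\sigma(e^y)$. A periodic solution of such an equation has only finitely many nonzero Fourier coefficients, which contradicts Lemma~\ref{lem:trig}.\qquad\endproof

\section{Conjectures and further work}\label{sec:conj}

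\subsection{Isolated coincidences}
Theorem~\ref{th:wilf} allows a sparse set of exceptional lengths, and we have not been able to remove it. Proposition~\ref{prop:race} shows that this cannot be done by proving an inequality between $a_n(\sigma)$ and $a_n(\tau)$. Still, the difference of the two numbers is typically exponentially large, so an exact equality should be very rare.

\begin{conj}
If $\tau\notin\{\sigma,\sigma\rev\}$, then $a_n(\sigma)=a_n(\tau)$ for only finitely many $n$.
\end{conj}

\subsection{Computation and other maps}
Theorem~\ref{th:closed} rules out formulas of the shape of Proposition~\ref{prop:eli}. It does not rule out exact expressions of other kinds, such as sums over all primitive words like (\ref{eq:J}), and it gives no lower bound on the time needed to compute $a_n(\sigma)$. We do not know whether this can be done in time polynomial in $n$ for a nonconstant signature.

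Our proofs also use that all branches of the map are full, so that the orbit of a turning point stays in $\{0,1\}$. For non-integer slopes these orbits can return close to the turning points. It would be interesting to know whether Theorems~\ref{th:wilf} and~\ref{th:closed} extend to that setting.

\begin{thebibliography}{99}
\bibitem{Ami} J.~M. Amig\'o, The ordinal structure of the signed shift transformations, {\it Internat. J. Bifur. Chaos} 19 (2009), 3311--3327.
\bibitem{AEK} J.~M. Amig\'o, S. Elizalde and M.~B. Kennel, Forbidden patterns and shift systems, {\it J. Combin. Theory Ser. A} 115 (2008), 485--504.
\bibitem{Arc} K. Archer, Characterization of the allowed patterns of signed shifts, arXiv:1506.03464.
\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, {\it Ann. Probab.} 17 (1989), 9--25.
\bibitem{BKP} C. Bandt, G. Keller and B. Pompe, Entropy of interval maps via permutations, {\it Nonlinearity} 15 (2002), 1595--1602.
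\bibitem{Bev} D. Bevan, {\it On the growth of permutation classes}, Ph.D. thesis, arXiv:1506.06688.
\bibitem{Eli} S. Elizalde, The number of permutations realized by a shift, {\it SIAM J. Discrete Math.} 23 (2009), 765--786; arXiv:0909.2274.
\bibitem{EM} S. Elizalde and K. Moore, Characterizations and enumerations of patterns of signed shifts, arXiv:1711.05213.
\bibitem{KL} G. Keller and C. Liverani, Rare events, escape rates and quasistationarity: some exact formulae, {\it J. Stat. Phys.} 135 (2009), 519--534.
\bibitem{Mak} M.~A. Makarov, On permutations generated by infinite binary words, {\it Sib. \`Elektron. Mat. Izv.} 3 (2006), 304--311.
\bibitem{OEIS} The On-Line Encyclopedia of Integer Sequences, sequence A193284.
\end{thebibliography}

\end{document}
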